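\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cF}{\overline{\mathbb{F}}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\HC}{\widehat{C}}
\newcommand{\MF}{\mathrm{MF}\big(\Gamma_1(N)\big)}
\newcommand{\ce}{\coloneqq}

\title[The discriminant and Rezk's logarithm]{The discriminant and Rezk's
logarithm\\ on Morava $E$-theory of height $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Zhu proved that Rezk's logarithm on Morava $E$-theory of height 2 annihilates
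 the invertible modular forms of level $\Gamma_1(N)$ that have trivial
 Nebentypus character and zero Serre derivative.  We give a short proof.  The
 twelfth power of such a form is a constant times a power of the discriminant,
 and for the discriminant Rezk's formula reduces to a classical identity between
 infinite products.  The argument makes no use of the character.  A separate
 calculation at the cusps removes the condition on the Serre derivative as well.
\end{abstract}

\maketitle

\section{Introduction}

For a Morava $E$-theory of height $n$ at a prime $p$, Rezk constructed a
logarithm $\ell_{n,p} \colon (E^0)^\times \to E^0$ and expressed it in terms of
the power operations studied by Ando, Hopkins, and Strickland
\cite{log,Ando95,AHS04}.  At height 2 the ring $E^0$ carries the universal
deformation of a supersingular elliptic curve, so invertible modular forms give
units in $E^0$.  In an explicit model at the prime 2, Rezk found that the
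discriminant $\Delta$ has logarithm zero \cite[2.8]{h2p2}.  Zhu then showed, at
every prime, that the logarithm vanishes on each invertible modular form $f$ of
level $\Gamma_1(N)$ with trivial Nebentypus character and zero Serre derivative
\cite[Theorem 4.13]{Zhu}.

Zhu's proof, the only one we know of, writes the logarithm as a combination of
Hecke operators applied to $\log f$.  It shows that this function is constant by
commuting differentiation past the Hecke operators and using their eigenvalues
on the quasimodular Eisenstein series $\CE_2$.  It then finds the constant from
the isogenies of Tate curves with level structure, which is where the hypothesis
on the character enters.

In this paper we replace these steps by an elementary remark.  If $f$ has weight
$k$, its Serre derivative vanishes exactly when $f^{12}/\Delta^k$ is constant.
Rezk's formula is the logarithm of a ratio that is multiplicative in $f$ and in
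which constants cancel.  Hence only $\Delta$ needs to be considered, and for
$\Delta$ the vanishing comes from the identity
\begin{equation}
 \label{classical}
 \Delta(pz) \prod_{j=0}^{p-1} \Delta\Big(\frac{z+j}{p}\Big)
 = (-1)^{p-1} \Delta(z)^{p+1}.
\end{equation}
In Section \ref{sec:lattices} we recall the standard facts on power operations
from which Zhu also starts, and we translate Rezk's ratio into a function of
lattices.  In Section \ref{sec:kernel} we verify \eqref{classical} and deduce
Zhu's theorem, without the hypothesis on the character.  This is Theorem
\ref{thm:main}.

Both facts about $\Delta$ are old, and our contribution is to observe that they
suffice.  The identity \eqref{classical} belongs to the theory of complex
multiplication \cite[Chapter 12]{Lang}.  It says that $\Delta$ is an eigenform
for Guerzhoy's multiplicative Hecke operators \cite{Guerzhoy}, as Kim and Shin
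show for all eta quotients \cite{KimShin}.  Its additive counterpart appears in
\cite[Example 5.11]{Zhu}, where the single case $f = \Delta$ is treated a second
time by extending Hecke operators to logarithmic $q$-series.

Section \ref{sec:units} is a supplement, not needed for Zhu's theorem.  There we
show that the logarithm vanishes on \emph{every} invertible modular form of
level $\Gamma_1(N)$ over $\BZ[1/N]$.

\subsection{Conventions}

We fix a prime $p$ and an integer $N > 3$ not divisible by $p$.

As in \cite{Zhu}, $\MF$ is the graded ring of modular forms over $\BZ[1/N]$,
with poles allowed at the cusps (cf.~\cite[Section 1.2]{Katz}).  An element $f$
of weight $k$ assigns a value $f(C,P,\omega) \in S$ to each elliptic curve $C$
over a $\BZ[1/N]$-algebra $S$ with a point $P$ of exact order $N$ and a nowhere
vanishing one-form $\omega$.  This value is invariant under isomorphism,
commutes with base change, and satisfies
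$f(C,P,\lambda\omega) = \lambda^{-k} f(C,P,\omega)$.  The graded ring $\MF$ is a
domain, so its units are homogeneous.

Given a lattice $L \subset \BC$ and a number $t$ of order $N$ modulo $L$, put
$f(L,t) \ce f(\BC/L, t, 2\pi i\,dw)$, where $w$ is the coordinate on $\BC$.
Then $f(\lambda L, \lambda t) = \lambda^{-k} f(L,t)$.  For $z$ in the upper
half-plane, put
\[
 L_z \ce \BZ + \BZ z, \qquad f(z) \ce f(L_z, 1/N), \qquad
 q^s \ce e^{2\pi i s z} \quad (s \in \BQ).
\]
Every pair $(L,t)$ is homothetic to some $(L_z, 1/N)$.  The discriminant, the
Eisenstein series of weight 2, and the Serre derivative are
\begin{equation}
 \label{serre}
 \Delta = q \prod_{n \geq 1} (1-q^n)^{24}, \qquad
 \CE_2 = \frac{q}{\Delta} \frac{d\Delta}{dq}, \qquad
 \vartheta f = q \frac{df}{dq} - \frac{k}{12} \CE_2 f.
\end{equation}

\section{From power operations to lattices}
\label{sec:lattices}

In this section we specify the map from modular forms to $E^0$ and evaluate
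Rezk's formula on its image.

\subsection{A model for the $E$-theory}

Let $E$ be a Morava $E$-theory of height 2 at $p$, with residue field $\cF_p$ as
in \cite{Zhu}.  Choose a supersingular elliptic curve $C_0/\cF_p$ with a point
$P_0$ of exact order $N$.  Since all formal groups of height 2 over $\cF_p$ are
isomorphic, we may take $E$ to be the theory associated to $\HC_0$.  By the
Serre--Tate theorem \cite[Theorem 2.9.1]{KM}, the ring
$E^0 \cong \mathbb{W}(\cF_p)\llbracket u_1 \rrbracket$ carries the universal
deformation $(C,P)$ of $(C_0,P_0)$, and $\HC$ is the formal group of $E$.

Let $D$ be the $E^0$-algebra classifying Drinfeld bases of $C[p] = \HC[p]$.  It
is a complete regular local ring, finite and flat over $E^0$
\cite[Theorem 5.1.1]{KM}.  Let $V \cong (\BZ/p)^2$ be the group of $p$-torsion
points of $C$ over $D$, and let $G_0, \ldots, G_p$ be its subgroups of order
$p$.  We use three standard facts.

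\begin{enumerate}[(i)]
 \item \emph{Power operations classify quotients}
 (\cite[Sections 3 and 12]{AHS04}; cf.~\cite[Theorem B]{cong}).  For a subgroup
 $G \subset V$ of order $p^r$, the power operation $\psi_G \colon E^0 \to D$ is
 a local ring homomorphism inducing the $p^r$-th power map on $\cF_p$.  There is
 an isogeny $\Psi_G \colon \HC \to \psi_G^* \HC$ over $D$, with kernel the
 divisor of $G$, that lifts the relative $p^r$-power Frobenius of $\HC_0$.

 \item \emph{Ando coordinates exist} (\cite[Theorem 4]{Ando95},
 \cite[Theorem 1.2]{norm}).  There is a coordinate $u$ on $\HC$ such that, for
 every $G$ and every point $X$ of $\HC$,
 \begin{equation}
  \label{ando}
  (\psi_G^* u)\big(\Psi_G(X)\big) = \prod_{Q \in G} u(X+Q).
 \end{equation}

 \item \emph{Rezk's formula} (\cite[Theorem 1.11]{log}).  The homomorphism
 $\ell_{2,p} \colon (E^0)^\times \to E^0$ is given by
 \begin{equation}
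  \label{rezk}
  \ell_{2,p}(x) = \frac{1}{p} \log R(x), \qquad
  R(x) \ce \frac{x^p \, \psi_V(x)}{\psi_{G_0}(x) \cdots \psi_{G_p}(x)}
  \in 1 + pE^0.
 \end{equation}
\end{enumerate}

Fix any coordinate $u$ satisfying \eqref{ando}.  Let $\omega$ be the invariant
one-form on $C$ that agrees with $du$ at the identity, and define
\begin{equation}
 \label{beta}
 \beta \colon \MF \to E^0, \qquad \beta(f) \ce f(C,P,\omega).
\end{equation}
This is the ring homomorphism of \cite[Proposition 2.8]{Zhu}, with Ando's
coordinate chosen as in \cite[Section 4.1]{Zhu}.

\subsection{Rezk's ratio as a function of lattices}

For a unit $f$ in $\MF$, define
\begin{equation}
 \label{rho}
 \rho_f(L,t) \ce \frac{f(L,t)^p \, f(p^{-1}L,t)}{\prod_{L'} f(L',t)},
\end{equation}
where $L'$ runs over the $p+1$ lattices containing $L$ with index $p$.  This
expression is multiplicative in $f$.  It has $p+1$ factors above and $p+1$
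below, so it is unchanged when $f$ is multiplied by a nonzero complex constant
or when $(L,t)$ is rescaled.

\begin{prop}
 \label{prop:rho}
 If $\rho_f^{\,m} = 1$ for some integer $m \geq 1$, then
 $\ell_{2,p}\big(\beta(f)\big) = 0$.
\end{prop}

\begin{proof}
 Let $k$ be the weight of $f$ and put $x \ce \beta(f)$.  By the Serre--Tate
 theorem, $\Psi_G$ comes from an isogeny $C \to \psi_G^* C$ over $D$ that lifts
 Frobenius and has the same kernel.  It sends $P$ to $\psi_G^* P$, because it
 does so on the special fiber and the $N$-torsion is \'etale.  The linear term
 of \eqref{ando} gives
 \[
  \Psi_G^*(\psi_G^* \omega) = \alpha_G \, \omega, \qquad
  \alpha_G \ce \prod_{Q \in G \setminus \{0\}} u(Q) \neq 0.
 \]
 Each nonzero point of $V$ lies in exactly one $G_i$, so
 \begin{equation}
  \label{alpha}
  \alpha_V = \alpha_{G_0} \cdots \alpha_{G_p}.
 \end{equation}

 The ring $D$ is a domain of characteristic zero with the cardinality of the
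 continuum, so we may embed it in $\BC$ as an abstract ring.  Over $\BC$ the
 triple $(C,P,\omega)$ becomes $(\BC/L, t, 2\pi i\,dw)$ for some pair $(L,t)$.
 Write $G = L_G/L$.  Then $\Psi_G$ identifies $\psi_G^*(C,P,\omega)$ with
 $(\BC/L_G, t, \alpha_G \cdot 2\pi i\,dw)$.  As $f$ commutes with base change,
 \[
  \psi_G(x) = f\big(\psi_G^*(C,P,\omega)\big) = \alpha_G^{-k} f(L_G,t).
 \]
 Substitute this into \eqref{rezk}.  The factors $\alpha_G$ cancel by
 \eqref{alpha}, leaving $R(x) = \rho_f(L,t)$.  Hence $R(x^m) = R(x)^m = 1$, and
 so $m\,\ell_{2,p}(x) = 0$.  Since $E^0$ is torsion-free, $\ell_{2,p}(x) = 0$.
\end{proof}

\begin{rmk}
 The coordinate enters only through \eqref{alpha}, which corresponds to the
 normalization $\alpha_0 \cdots \alpha_p = p$ in \cite[Section 4.1]{Zhu}.  It
 would be enough for \eqref{alpha} to hold up to a root of unity, so sign
 conventions are harmless.  Some normalization is part of the statement of Zhu's
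 theorem: replacing $\omega$ by $v^{-1}\omega$ adds $k\,\ell_{2,p}(v)$ to
 $\ell_{2,p}\big(\beta(f)\big)$.
\end{rmk}

\section{Vanishing of the logarithm at height 2}
\label{sec:kernel}

We now prove Zhu's theorem, with no assumption on the Nebentypus character.

\begin{thm}[{cf.~\cite[Theorem 4.13]{Zhu}}]
 \label{thm:main}
 Let $p$ be any prime, $E$ a Morava $E$-theory of height $2$ at $p$, and $N > 3$
 an integer prime to $p$.  Let $\beta$ be the homomorphism \eqref{beta}.  If
 $f \in \MF^\times$ satisfies $\vartheta f = 0$, then
 $\ell_{2,p}\big(\beta(f)\big) = 0$.
\end{thm}

The only calculation required is the classical one for the discriminant.

\begin{lem}
 \label{lem:Delta}
 We have $\rho_\Delta = (-1)^{p-1}$.
\end{lem}

\begin{proof}
 We may take $L = L_z$.  The lattices $L'$ are then $p^{-1} L_{pz}$ and
 $L_{(z+j)/p}$ for $j$ modulo $p$.  Since
 $\Delta(p^{-1}L_z) = p^{12}\Delta(z)$ and
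 $\Delta(p^{-1}L_{pz}) = p^{12}\Delta(pz)$, the claim is the identity
 \eqref{classical}.  With $\zeta \ce e^{2\pi i/p}$, we have
 \[
  \prod_{j=0}^{p-1} \zeta^j q^{1/p} = (-1)^{p-1} q, \qquad
  \prod_{j=0}^{p-1} \big(1 - \zeta^{jn} q^{n/p}\big) =
  \begin{cases}
   1 - q^n & \text{if } p \nmid n, \\
   (1 - q^{n/p})^p & \text{if } p \mid n.
  \end{cases}
 \]
 Therefore
 \[
  \prod_{j=0}^{p-1} \Delta\Big(\frac{z+j}{p}\Big) =
  (-1)^{p-1} q \prod_{p \,\nmid\, n} (1-q^n)^{24}
  \prod_{n \geq 1} (1-q^n)^{24p}.
 \]
 Multiplying by $\Delta(pz) = q^p \prod_{p \mid n} (1-q^n)^{24}$ gives
 \eqref{classical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Let $k$ be the weight of $f$.  By \eqref{serre},
 \[
  q \frac{d}{dq} \bigg( \frac{f^{12}}{\Delta^k} \bigg)
  = \frac{12 f^{11} \, \vartheta f}{\Delta^k} = 0.
 \]
 Thus $f^{12} = c\,\Delta^k$ for some $c \in \BC^\times$, first on the upper
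 half-plane and then, by homogeneity, on all pairs $(L,t)$.  By Lemma
 \ref{lem:Delta}, $\rho_f^{\,24} = \rho_\Delta^{\,2k} = 1$, and Proposition
 \ref{prop:rho} applies.
\end{proof}

\section{Extending the vanishing to all units}
\label{sec:units}

The proof above shows how restrictive the condition $\vartheta f = 0$ is.  In
this section we remove it.  Rezk noted an analogous vanishing for all units of
$\BZ[a, (a^3-27)^{-1}]$ in his model at the prime 2 \cite[2.8]{h2p2}.

\begin{thm}
 \label{thm:units}
 For every $f \in \MF^\times$, we have $\rho_f = \pm 1$, and hence
 $\ell_{2,p}\big(\beta(f)\big) = 0$.
\end{thm}

We compare leading terms of $q$-expansions, as in the last step of Zhu's proof,
which he credits to the approach of Katz \cite[Section 10.1]{padicinterp}.  We
do so at all cusps at once, and the Galois action on the cusps then takes the
place of both hypotheses.

\begin{proof}
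 For integers $a$ and $b$ with $\gcd(a,b,N) = 1$, put
 $f_{a,b}(z) \ce f\big(L_z, (a+bz)/N\big)$.  This is the value of $f$ on the
 Tate curve $\BC^\times/q^{\BZ}$ with its canonical one-form and the point
 $\xi^a q^{b/N}$, where $\xi \ce e^{2\pi i/N}$.  It is therefore a nonzero
 Laurent series in $q^{1/N}$ over $\BQ(\xi)$ \cite[Section 1.2]{Katz}.  Write
 its leading term as $c_{a,b} \, q^{m_{a,b}/N}$.  Since $f$ commutes with base
 change, applying $\xi \mapsto \xi^p$ to the coefficients turns $f_{a,b}$ into
 $f_{pa,b}$.  Hence
 \begin{equation}
  \label{galois}
  m_{pa,b} = m_{a,b} \qquad \text{for all } (a,b).
 \end{equation}

 Put $z_j \ce (z+Nj)/p$ for $0 \leq j < p$.  As $N$ is prime to $p$, the
 lattices containing $L_z$ with index $p$ are $p^{-1}L_{pz}$ and the $L_{z_j}$.
 Moreover, $(a+bz)/N \equiv (a + pb\,z_j)/N$ modulo $\BZ$.  Thus
 \[
  \rho_f\Big(L_z, \frac{a+bz}{N}\Big) =
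  \frac{f_{a,b}(z)^p \, f_{pa,pb}(z)}
       {f_{pa,b}(pz) \, \prod_{j=0}^{p-1} f_{a,pb}(z_j)}.
 \]
 The leading exponent of $q^{1/N}$ is $p\,m_{a,b} + m_{pa,pb}$ in the numerator
 and $p\,m_{pa,b} + m_{a,pb}$ in the denominator.  These agree by
 \eqref{galois}.  Since $\prod_j e^{2\pi i z_j/N} = (-1)^{p-1} q^{1/N}$, the
 ratio tends to
 \[
  \pm \frac{c_{a,b}^{\,p} \, c_{pa,pb}}{c_{pa,b} \, c_{a,pb}^{\,p}}
 \]
 as $\operatorname{Im} z \to \infty$.  So $\rho_f$ is a holomorphic function on
 the connected modular curve $Y_1(N)(\BC)$ that is bounded at every cusp, and it
 is therefore constant.  For $(a,b) = (1,0)$ the limit above is $\pm 1$.  The
 last assertion follows from Proposition \ref{prop:rho}.
\end{proof}

\begin{ex}
 For $N = 4$ the ring of modular forms is $\BZ[1/2][A, B, \Delta^{-1}]$, where
 $A$ and $B$ have weights 1 and 2 and $\Delta = A^2 B^4 (A^2 - 16B)$
 \cite[Example 2.1]{Zhu}.  The units $A$, $B$, and $A^2 - 16B$ have nonzero
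 Serre derivatives, since their twelfth powers are not constant multiples of
 powers of $\Delta$.  By Theorem \ref{thm:units}, their images under $\beta$
 nevertheless lie in the kernel of $\ell_{2,p}$ at every odd prime $p$.
\end{ex}

\end{document}
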